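\documentclass{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\DeclareMathOperator{\imag}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Chains, stationary discs and sphericity in $\C^2$ via Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertrand, Della Sala and Lamel that a strictly pseudoconvex hypersurface in $\C^2$ whose chains bound stationary discs is locally spherical. The proof compares the first variations of the two families along a single curve.
\end{abstract}

\section*{Introduction}

Two classical constructions single out invariant curves on a strictly pseudoconvex hypersurface $M\subset\C^2$. The \emph{chains} of Cartan \cite{Cartan} and Chern and Moser \cite{CM} solve an ordinary differential equation on $M$, while the boundaries of Lempert's \emph{stationary discs} \cite{Lempert} are defined by a holomorphic extension property. On the sphere, both are the circles cut out by complex lines, and so are the traces of Segre varieties. A real-analytic $M$ is locally spherical if the traces of its Segre varieties are chains, by a theorem of Faran \cite{Faran}, or if they bound stationary discs, by a theorem of Bertrand, Della Sala and Lamel \cite{BDL1}. The latter authors then settled the third case.

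\begin{theorem}[\cite{BDL2}]\label{thm:main}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface of class $C^{12}$, not necessarily closed. If every chain of $M$ is the boundary of a stationary disc, then $M$ is locally spherical.
\end{theorem}

The proof in \cite{BDL2}, which is the only one we know of, expands Fefferman's Hamiltonian in Chern--Moser normal form and integrates a family of shrinking chains to fifth order. It then controls their periods and Riemann maps, and finds an obstruction in the moment conditions.

We replace these steps by a count of zeros. Consider a two-parameter family of curves in $M$, and its Jacobian determinant along one member of the family. For boundaries of stationary discs, the Jacobian is a nonvanishing multiple of a trigonometric polynomial of degree at most one, so it cannot have a zero of order three. For chains, Cartan's structure equations produce such a zero at every non-umbilical point. The hypothesis does not say that the discs depend differentiably on the chains, and we obtain the required variations from a category argument and Parseval's identity. Beyond standard analysis, we use only Cartan's solution of the equivalence problem and the boundary regularity of discs attached to totally real manifolds.

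Several ideas have earlier sources. Faran \cite{Faran} already detected sphericity from the structure of the space of chains. \v{C}ap and \v{Z}\'adn\'ik \cite{CZ} showed that the path geometry of chains is torsion free only in the spherical case (see also \cite{KM}), and our Jacobi equation \eqref{e:jacobi} is an elementary form of this fact. Reading off local geometry from variations of holomorphic discs is a principle of twistor theory; see \cite{LeBrun}. The category argument goes back to Blumberg \cite{Blumberg}.

Section~\ref{sec:prelim} collects the background and Section~\ref{sec:jac} computes the Jacobian for chains. In Section~\ref{sec:proof} we treat the discs and prove a sharper form of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M=\{\rho=0\}\subset\C^2$ is strictly pseudoconvex, with defining function $\rho$ of class $C^{12}$. The form $\theta=-i\partial\rho|_{TM}$ is a real contact form, whose kernel is the complex tangent bundle $T^cM$.

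\subsection{The structure equations and chains}

The facts in this subsection are classical \cite{Cartan,CM,Jacobowitz}. There is a bundle $\pi\colon Y\to M$, with $\dim Y=8$, carrying a canonical coframe. It consists of two real forms $\omega,\psi$ and the real and imaginary parts of three complex forms $\omega^1,\alpha,\beta$. We have $\omega=u\,\pi^*\theta$ for a nowhere vanishing function $u$, and
\begin{equation}\label{e:structure}
\begin{aligned}
d\omega&=i\omega^1\wedge\bar\omega^1+\omega\wedge(\alpha+\bar\alpha),\\
d\omega^1&=\omega^1\wedge\alpha+\omega\wedge\beta,\\
d\beta&=\bar\alpha\wedge\beta-\tfrac12\psi\wedge\omega^1+Q\,\bar\omega^1\wedge\omega.
\end{aligned}
\end{equation}
The coframe and the function $Q$ involve at most six derivatives of $\rho$, so they are of class $C^6$. A point of $M$ is \emph{umbilical} if $Q$ vanishes on its fiber. By Cartan's theorem, $M$ is locally spherical if all of its points are umbilical.

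The \emph{chains} are the projections of the curves in $Y$ along which $\omega^1=\beta=0$ and $\omega\neq0$. When parametrized by Euclidean arc length, they are the solutions of a second order ordinary differential equation, whose initial data range over
\[ Z=\{v\in TM:\ |v|=1,\ \theta(v)\neq0\}. \]
We write $r\mapsto\gamma(v,r)$ for the maximal solution with initial velocity $v$, and note that $\gamma(-v,r)=\gamma(v,-r)$. The map $\gamma$ is defined on an open subset of $Z\times\R$. By the regularity of the coframe it is at least of class $C^4$, which is all we need.

\subsection{Stationary discs}

Let $\Delta$ be the unit disc. We view functions of $\zeta=e^{it}\in b\Delta$ as periodic functions of $t$. A dot denotes $d/dt$ and a prime denotes $d/d\zeta$. Let $\cA$ be the algebra of continuous functions on $b\Delta$ which extend holomorphically to $\Delta$. For $p,z\in\C^2$ we put $p\cdot z=p_1z_1+p_2z_2$.

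We realize the conormal bundle of $M$, without its zero section, as
\[ \cN=\{(z,p)\in\C^2\times\C^2:\ z\in M,\ p=-ia\rho_z(z),\ a\in\R\setminus\{0\}\}, \]
where $\rho_z=(\rho_{z_1},\rho_{z_2})$. The holomorphic form $\Theta=p\cdot dz$ restricts to a real form on $\cN$:
\begin{equation}\label{e:taut}
\Theta|_{\cN}=a\theta,\qquad (\Theta\wedge d\Theta)|_{\cN}=a^2\,\theta\wedge d\theta.
\end{equation}
A disc $f\in\cA^2$ is \emph{stationary} if it has a lift $(f,\xi)\colon b\Delta\to\cN$ with $\zeta\xi\in\cA^2$. Its \emph{boundary} is the set $f(b\Delta)$. Stationarity is preserved by any automorphism $m$ of $\Delta$. Indeed, if $m(b)=0$, then $|\zeta-b|^2\,\xi\circ m$ provides a lift of $f\circ m$, because $|\zeta-b|^2=(\zeta-b)(1-\bar b\zeta)/\zeta$ on $b\Delta$.

The complex bilinear form $d\Theta$ is real and nondegenerate on $T\cN$, so $\cN$ is totally real (cf.\ Webster \cite{Webster}). Chirka's theorem \cite{Chirka,CCS} states that a holomorphic map which is continuous up to an arc of $b\Delta$, and sends it into a totally real submanifold of class $C^k$, $k\ge2$, is of class $C^{k-1}$ up to that arc. Hence every lift $(f,\xi)$ is of class $C^{10}$ up to $b\Delta$.

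We shall normalize discs as follows; the condition on $\xi$ is Lempert's \cite{Lempert}.

\begin{lemma}\label{lem:norm}
Suppose that the chain $\gamma(v,\cdot)$ is the boundary of a stationary disc. After possibly replacing $v$ by $-v$, we can choose the disc $f$ and its lift so that
\begin{equation}\label{e:norm}
\xi\cdot\dot f=1,\qquad f(t)=\gamma(v,\phi(t)),\qquad \phi(t):=\int_0^t|\dot f|=t+O(t^3).
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi\cdot\dot f=i\zeta\xi\cdot f'$ lies in $\cA$ and equals $a\theta(\dot f)$, so it is a real constant. The chain is a countable union of compact embedded arcs. By Baire's theorem, there is a dense open set of times near which $f$ stays in a single arc. At one of these times $\dot f\ne0$, and then $\theta(\dot f)\ne0$. So the constant is nonzero, and $\theta(\dot f)$ never vanishes.

Reparametrized by arc length, $f$ solves the equation of chains on a dense set, hence everywhere. By uniqueness of solutions, $f(t)=\gamma(\pm v,\phi(t))$ after a rotation of $\Delta$. In the coordinate $x=\tan(t/2)$, the automorphisms of $\Delta$ fixing $1$ are the maps $x\mapsto\lambda x/(1+\mu x)$ with $\lambda>0$ and $\mu\in\R$. Composing with one of them gives $\dot\phi(0)=1$ and $\ddot\phi(0)=0$. Finally we divide $\xi$ by the constant $\xi\cdot\dot f$.
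\end{proof}

\subsection{Functions with a simple pole}

The Fourier coefficients of a function in $\zeta^{-1}\cA$ vanish at all indices $k\le-2$. If the function is real, it is therefore a combination of $e^{-it},1,e^{it}$. Such a combination is determined by its $2$-jet at $t=0$. Consequently,
\begin{equation}\label{e:rigid}
\text{a real function in $\zeta^{-1}\cA$ which is $O(t^3)$ as $t\to0^+$ vanishes identically.}
\end{equation}
We also need a quantitative version. Let $\|\cdot\|$ be the norm of the Sobolev space $H^3(0,2\pi)$. It dominates the norm of $C^2[0,2\pi]$, and $\|gh\|\le C\|g\|_{C^3}\|h\|$.

\begin{lemma}\label{lem:fourier}
There is a constant $C$ such that all $h\in\zeta^{-1}\cA\cap C^3(b\Delta)$ satisfy
\[ \|h\|\le C\big(\|\imag h\|+|h(0)|+|\dot h(0)|+|\ddot h(0)|\big). \]
\end{lemma}

\begin{proof}
Let $h_+$ be the part of the Fourier series of $h$ with indices $k\ge2$. At these indices $h$ and $h-\bar h$ have the same coefficients, so $\|h_+\|\le2\|\imag h\|$ by Parseval's identity. The remainder $h-h_+$ is a combination of $e^{-it},1,e^{it}$. Its norm is thus controlled by its $2$-jet at $0$, and hence by the $2$-jet of $h$ and $\|h_+\|$.
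\end{proof}

\section{The Jacobian of a family of chains}\label{sec:jac}

Fix $v\in Z$. Each $w\in T_vZ$ defines a \emph{Jacobi field} $J_w(r)=\partial_v\gamma(v,r)\,w$ along the chain $\gamma(v,\cdot)$.

\begin{lemma}\label{lem:chain}
If $v$ is based at a non-umbilical point, then there are $w_1,w_2\in T_vZ$ such that
\[ D(r):=(\theta\wedge d\theta)\big(\partial_r\gamma(v,r),J_{w_1}(r),J_{w_2}(r)\big)=cr^3+O(r^4),\qquad c\neq0. \]
\end{lemma}

\begin{proof}
Let $T$ be the vector field on $Y$ with $\omega(T)=1$ on which $\omega^1,\alpha,\beta,\psi$ vanish, and let $\Phi_t$ be its flow. The orbits of $T$ project to chains. Replacing $v$ by $-v$ does not affect the claim, so we may choose $y\in Y$ such that $\pi_*T(y)$ is a positive multiple of $v$.

By \eqref{e:structure}, the Lie derivatives along $T$ are $\mathcal L_T\omega^1=\beta$ and $\mathcal L_T\beta=-Q\bar\omega^1$. Thus, for a field $V(t)=(\Phi_t)_*V(0)$ along the orbit of $y$, the function $x=\omega^1(V)$ satisfies
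\begin{equation}\label{e:jacobi}
\dot x=\beta(V),\qquad \ddot x=-Q\bar x.
\end{equation}
We can prescribe $x(0),\dot x(0)\in\C$ freely by choosing $V(0)\in T_yY$. Put $q=|Q(y)|>0$, and pick $\varepsilon\in\C$ with $|\varepsilon|=1$ and $Q(y)\bar\varepsilon=iq\varepsilon$. Let $V_1,V_2$ be fields with initial data $(\varepsilon,0)$ and $(0,\varepsilon)$. Then \eqref{e:jacobi} gives
\[ x_1=\varepsilon\Big(1-\frac{iq}{2}t^2\Big)+O(t^3),\qquad x_2=\varepsilon\Big(t-\frac{iq}{6}t^3\Big)+O(t^4). \]
Since $\omega\wedge d\omega=i\omega\wedge\omega^1\wedge\bar\omega^1$, we obtain
\begin{equation}\label{e:cubic}
(\omega\wedge d\omega)(T,V_1,V_2)=2\imag(\bar x_1x_2)=\tfrac23qt^3+O(t^4).
\end{equation}

It remains to project to $M$. For $\eta\in Y$ near $y$ we have $\pi(\Phi_t(\eta))=\gamma(v(\eta),r(\eta,t))$, where $v(y)=v$, $r(\eta,0)=0$ and $\dot r>0$. Set $w_j=dv(V_j(0))$. Then $\pi_*T=\dot r\,\partial_r\gamma$, and $\pi_*V_j\equiv J_{w_j}$ modulo $\partial_r\gamma$. As $\omega\wedge d\omega=u^2\pi^*(\theta\wedge d\theta)$, the left side of \eqref{e:cubic} equals $u^2\dot r\,D(r(y,t))$, and the lemma follows.
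\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Recall that a set is \emph{meager} if it is a countable union of nowhere dense sets. We prove the following statement.

\begin{theorem}\label{thm:meager}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface of class $C^{12}$. The vectors $v\in Z$ which are based at a non-umbilical point, and whose chain is the boundary of a stationary disc, form a meager subset of $Z$.
\end{theorem}

Under the hypothesis of Theorem~\ref{thm:main}, this set consists of all $v\in Z$ based at non-umbilical points. It is then open and meager, hence empty, and Cartan's theorem shows that $M$ is locally spherical. In fact it is enough that, over each nonempty open subset of $M$, the chains with initial data in some nonempty open subset of $Z$ bound stationary discs. So nothing need be assumed about long chains. (A different refinement, concerning one special family of shrinking chains, is given in \cite{BDL2}; we neither use nor reprove it.)

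Let $S$ be the set of $v\in Z$ for which there is a stationary disc satisfying \eqref{e:norm}. For each $v\in S$ we choose one, and denote its data by $(f_v,\xi_v,\phi_v)$. By Lemma~\ref{lem:norm}, it suffices to show that all $v\in S$ outside a meager set are based at umbilical points.

\subsection{Variations of the discs}

If $(f_v,\xi_v)$ depended smoothly on $v$, the next lemma would follow by differentiating in the direction $w$.

\begin{lemma}\label{lem:var}
There is a meager set $E\subset Z$ with the following property. Let $v\in S\setminus E$ and $w\in T_vZ$, and write $(f,\xi,\phi)=(f_v,\xi_v,\phi_v)$. Then there is a vector field $(X,\Xi)$ along $(f,\xi)$, tangent to $\cN$, such that
\[ X\in\cA^2,\qquad \zeta\,\Xi\in\cA^2,\qquad X\equiv J_w\circ\phi \ \text{ modulo } \R\dot f \ \text{ on } [0,2\pi]. \]
\end{lemma}

\begin{proof}
Let $(B_k)$ be a countable base for the topology of $C^3[0,2\pi]$, and let $F_k$ be the closure in $Z$ of $\{v\in S:\phi_v\in B_k\}$. The boundary of a closed set is nowhere dense, so the union $E$ of the boundaries of the $F_k$ is meager. If $v\in S\setminus E$, then $F_k$ is a neighborhood of $v$ whenever $\phi_v\in B_k$. Working in a chart of $Z$ around $v$, we can therefore find $s_n\to0^+$ and $v_n\in S$ with
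\[ v_n=v+s_nw+o(s_n),\qquad \tau_n:=\phi_{v_n}-\phi\to0\ \text{ in } C^3[0,2\pi]. \]

We claim that $\|\tau_n\|=O(s_n)$. For large $n$, \eqref{e:norm} gives
\begin{equation}\label{e:diff}
f_{v_n}-f=\gamma(v_n,\phi+\tau_n)-\gamma(v,\phi)=\tau_nP_n+R_n(v_n-v)\quad\text{on }[0,2\pi],
\end{equation}
where $P_n$ and $R_n$ are the averages of $\partial_r\gamma$ and $\partial_v\gamma$ over the segment from $(v,\phi)$ to $(v_n,\phi+\tau_n)$. Since $\gamma$ is of class $C^4$, we have $P_n\to\dot f/\dot\phi$ and $R_n\to\partial_v\gamma(v,\phi)$ in $C^3[0,2\pi]$. Pairing \eqref{e:diff} with $\xi$ and using $\xi\cdot\dot f=1$, we get
\[ h_n:=\xi\cdot(f_{v_n}-f)=\tau_n/\dot\phi+e_n,\qquad \|e_n\|\le o(1)\|\tau_n\|+O(s_n). \]
Here $h_n\in\zeta^{-1}\cA$, while $\tau_n/\dot\phi$ is real and has zero $2$-jet at $0$ by \eqref{e:norm}. Lemma~\ref{lem:fourier} therefore gives $\|h_n\|=O(\|e_n\|)$. As $\tau_n=\dot\phi\,(h_n-e_n)$, it follows that $\|\tau_n\|\le o(1)\|\tau_n\|+O(s_n)$, which proves the claim.

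By the Arzel\`a--Ascoli theorem, we may assume that $\tau_n/s_n$ converges in $C^1[0,2\pi]$ to a real function $\tau$. Then \eqref{e:diff} shows that
\[ (f_{v_n}-f)/s_n\to X:=J_w\circ\phi+\tau\dot f/\dot\phi\quad\text{in } C^1. \]
The normalization $\xi\cdot\dot f=1$ means that $\xi=\rho_z(f)/(\rho_z(f)\cdot\dot f)$. This is a $C^1$ function of $(f,\dot f)$, and the same formula holds for $\xi_{v_n}$. Hence $(\xi_{v_n}-\xi)/s_n$ converges uniformly to some $\Xi$. The field $(X,\Xi)$ is a limit of secants of $\cN$, so it is tangent to $\cN$. Finally $X,\zeta\,\Xi\in\cA^2$, because $\cA$ is closed under uniform limits.
\end{proof}

\subsection{Comparing the Jacobians}

Suppose that $v\in S\setminus E$ is based at a non-umbilical point. Take $w_1,w_2$ from Lemma~\ref{lem:chain}, and let $(X_1,\Xi_1)$ and $(X_2,\Xi_2)$ be the corresponding fields from Lemma~\ref{lem:var}. On $b\Delta$ we define
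\[ W=(\Theta\wedge d\Theta)\big((\dot f,\dot\xi),(X_1,\Xi_1),(X_2,\Xi_2)\big). \]
All three vectors are tangent to $\cN$, so \eqref{e:taut} gives
\[ W=a^2\,(\theta\wedge d\theta)(\dot f,X_1,X_2)=a^2\,\dot\phi\;D\circ\phi\quad\text{on }[0,2\pi]. \]
Thus $W$ is real, and by Lemma~\ref{lem:chain} it vanishes to order exactly three as $t\to0^+$.

On the other hand, $\Theta\wedge d\Theta=(p_2\,dp_1-p_1\,dp_2)\wedge dz_1\wedge dz_2$, so that
\[ W=\det(\dot\xi,\xi)\det(X_1,X_2)-\det(\Xi_1,\xi)\det(\dot f,X_2)+\det(\Xi_2,\xi)\det(\dot f,X_1). \]
Since $\dot\xi=i(\zeta\xi)'-i\xi$, we have $\det(\dot\xi,\xi)=i\det((\zeta\xi)',\xi)$, and the first term lies in $\zeta^{-1}\cA$. So do the other two, because $\det(\Xi_j,\xi)\in\zeta^{-2}\cA$ and $\dot f=i\zeta f'$. Hence $W\in\zeta^{-1}\cA$, and \eqref{e:rigid} forces $W\equiv0$. This contradiction proves Theorem~\ref{thm:meager}, and with it Theorem~\ref{thm:main}. \qed

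\end{document}
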